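\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\maxrk}{maxrk}
\DeclareMathOperator{\RRE}{RRE}
\DeclareMathOperator{\Tr}{Tr}

\title{\textbf{Generalized weights and anticodes: a puncturing approach}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

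\begin{abstract}
We give a short, self-contained proof of Ravagnani's theorem that Delsarte
generalized weights refine the generalized rank weights of a code
$C\subseteq\F_{q^m}^k$. The known proofs rely on the classification of optimal
anticodes of $k\times m$ matrices. We show that for $k<m$ this classification
follows in a few lines from the anticode bound, applied after deleting one
column. The refinement theorem was also stated for $k=m$. We show that this case
is false for every $q$, and we prove the formula that replaces it. Finally, we
give short proofs, for all $k\le m$, that Frobenius-closed spaces are the optimal
Gabidulin anticodes, and of the duality theorem for Delsarte generalized weights.
\end{abstract}

\section*{Introduction}

The generalized Hamming weights studied by Wei in \cite{wei} have several
counterparts in the rank metric. For an $\F_{q^m}$-linear code
$C\subseteq\F_{q^m}^k$, Kurihara, Matsumoto and Uyematsu define weights $m_r(C)$
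by intersecting $C$ with Frobenius-closed spaces (see \cite{kmu}). For an
$\F_q$-linear space $\mC$ of $k\times m$ matrices, Ravagnani defines weights
$a_r(\mC)$ by intersecting $\mC$ with optimal anticodes (see \cite{rav}).
The main theorem of \cite{rav}, Theorem 28, says that the second invariant extends
the first. If $k\le m$ and $\mC_\mG(C)$ is the expansion of $C$ over a basis $\mG$,
it asserts that
\begin{equation}\label{main}
m_r(C)=a_{rm-\varepsilon}(\mC_\mG(C))
\qquad\text{for } 1\le r\le\dim_{\F_{q^m}}(C),\quad 0\le\varepsilon\le m-1.
\end{equation}

The difficulty in (\ref{main}) is to find all optimal anticodes of matrices.
Once they are known, it only remains to match them with Frobenius-closed spaces,
a step made transparent by Mart\'inez-Pe\~nas and Matsumoto in \cite{mpm}.
The classification of optimal anticodes is the equality case of a theorem of
Flanders \cite{fla}, and in \cite{rav} it is quoted from \cite{dsp1}. We know two
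short proofs that cover all finite fields. That of Meshulam \cite{mes}, surveyed
in \cite{gkr}, relates ranks to the positions of leading entries, applies
K\"onig's matching theorem, and then analyzes the extremal case. That of de Seguins
Pazzis \cite{dsp2} is an induction on the rank and on both sizes. It uses a lemma
on rank one matrices, an extraction lemma, and a description of range-compatible
maps. The anticode \emph{bound} is much easier over finite fields, as it follows
from counting the roots of a polynomial (see \cite{rav2}, Proposition 47, and the
recent \cite{wig}).

Our observation is that for $k<m$ the bound gives its own equality case. An optimal
anticode of maximum rank $R$ has dimension $mR$. After one column is deleted, the
bound allows dimension at most $(m-1)R$. So each column supports an $R$-dimensional
space of codewords, and these spaces must coincide, or else there is a codeword of
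rank $R+1$. This last step is a variant of the lemma on rank one matrices of
\cite{dsp2}. The induction and the other two tools of that paper are no longer
needed, and we use no matching theorem and no determinant. The resulting proof of
(\ref{main}) takes about a page and quotes nothing beyond elementary algebra.

We do not prove (\ref{main}) for $k=m$, because it is false there. We give a
counterexample with $k=m=6$ over every $\F_q$, and we prove the correct formula for
square matrices. It was noticed in \cite{mpm} that for square matrices Delsarte
generalized weights can be smaller than the weights defined by supports. We are not
aware of an earlier example in which this happens for an $\F_{q^m}$-linear code.

We also reprove, for all $k\le m$, the two other principal results of \cite{rav}.
The first, Theorem 18, identifies Frobenius-closed spaces with optimal Gabidulin
anticodes. The original proof combines induction with counting, and a shorter
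counting argument is due to Jurrius and Pellikaan \cite{jp}. Ours looks at a single
hyperplane of $\F_{q^m}$. The second, Corollary 38, is the duality theorem. Here we
use the method of dimension profiles, which goes back to Forney \cite{for} and is
known in the rank metric (see \cite{gj} and \cite{xkh}). We claim no novelty for
that method.

Section \ref{prel} fixes the notation. Section \ref{refine} contains the proof of
(\ref{main}) for $k<m$ and the counterexample for $k=m$. It does not depend on the
later sections. We treat Frobenius-closed spaces in Section \ref{frob}, square
matrices in Section \ref{square}, and duality in Section \ref{dual}.

\section{Preliminaries}\label{prel}

In this section we recall the two invariants, in the terminology of \cite{rav}, and
describe Frobenius-closed spaces as spaces of matrices.

\begin{notation}
We fix a prime power $q$ and integers $1\le k\le m$, and write
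$[s]:=\{1,\dots,s\}$. Dimensions without a subscript are over $\F_q$.
The space of $k\times m$ matrices over $\F_q$ is $\Mat(k\times m)$, and $M^T$ is the
transpose of $M$. For a subspace $W\subseteq\F_q^k$, we let
$\Mat(W)\subseteq\Mat(k\times m)$ be the space of matrices with all columns in $W$.
For $v\in\F_{q^m}^k$ we put $\sigma(v):=(v_1^q,\dots,v_k^q)$. The unique generator
matrix in row-reduced echelon form of a subspace $V\subseteq\F_{q^m}^k$ is $\RRE(V)$.
\end{notation}

\begin{definition}
A \textbf{Gabidulin code} is any $\F_{q^m}$-subspace $C\subseteq\F_{q^m}^k$.
The \textbf{rank} of a vector is the dimension of the $\F_q$-span of its entries,
and $\maxrk(C)$ is the largest rank occurring in $C$. We call $C$ an
\textbf{optimal Gabidulin anticode} if $\dim_{\F_{q^m}}(C)=\maxrk(C)$, and
\textbf{Frobenius-closed} if $\sigma(C)=C$. For $1\le r\le\dim_{\F_{q^m}}(C)$, the
\textbf{$r$-th generalized rank weight} of $C$ is
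$$m_r(C):=\min\{\dim_{\F_{q^m}}(V) : V \text{ is Frobenius-closed},\
\dim_{\F_{q^m}}(V\cap C)\ge r\}.$$
\end{definition}

\begin{definition}
A \textbf{Delsarte code} is any $\F_q$-subspace $\mC\subseteq\Mat(k\times m)$, and
$\maxrk(\mC)$ is the largest rank of its elements. We call $\mC$ a
\textbf{Delsarte optimal anticode} if $\dim(\mC)=m\cdot\maxrk(\mC)$. These codes
form the set $\mA^D_q(k,m)$. For $1\le s\le\dim(\mC)$, the
\textbf{$s$-th Delsarte generalized weight} of $\mC$ is
$$a_s(\mC):=\min\{\dim(\mA)/m : \mA\in\mA^D_q(k,m),\ \dim(\mA\cap\mC)\ge s\}.$$
\end{definition}

Each $\Mat(W)$ is a Delsarte optimal anticode, of maximum rank $\dim(W)$.

Let $\mG=\{\gamma_1,\dots,\gamma_m\}$ be a basis of $\F_{q^m}$ over $\F_q$. Every
$v\in\F_{q^m}^k$ can be written uniquely as $\sum_j\gamma_jw_j$ with
$w_j\in\F_q^k$. Sending $v$ to the matrix with columns $w_1,\dots,w_m$ gives a
rank-preserving $\F_q$-isomorphism $\F_{q^m}^k\to\Mat(k\times m)$. The image of an
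$\F_q$-subspace $C$ is its \textbf{expansion} $\mC_\mG(C)$.

\begin{lemma}\label{dict}
For a Gabidulin code $V\subseteq\F_{q^m}^k$, the following are equivalent.
\begin{enumerate}
\item $V$ is Frobenius-closed.
\item $\RRE(V)$ has entries in $\F_q$.
\item $\mC_\mG(V)=\Mat(W)$ for some subspace $W\subseteq\F_q^k$.
\end{enumerate}
Moreover, every $\Mat(W)$ is the expansion of such a code.
\end{lemma}

\begin{proof}
Raising the entries of $\RRE(V)$ to the $q$-th power gives $\RRE(\sigma(V))$, so
the first two conditions are equivalent. For any $W$, the space $\Mat(W)$ is the
expansion of $\sum_j\gamma_jW$, which is the $\F_{q^m}$-span of $W$. Thus the third
condition says that $V$ is spanned by vectors of $\F_q^k$. This follows from the
second condition and implies the first.
\end{proof}

\section{Delsarte generalized weights and generalized rank weights}\label{refine}

In this section we prove the refinement theorem. We begin with the anticode bound.
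Its proof is that of \cite{rav2}, Proposition 47, with the codes of Delsarte
\cite{del} and Gabidulin \cite{gab} written out.

\begin{proposition}\label{bound}
Let $k\le n$, and let $\mA\subseteq\Mat(k\times n)$ be a subspace whose elements
have rank at most $R$. Then $\dim(\mA)\le nR$.
\end{proposition}

\begin{proof}
We may assume $R<k$. Identify $\Mat(k\times n)$ with the space of $\F_q$-linear
maps $X\to\F_{q^n}$, where $X\subseteq\F_{q^n}$ is a subspace of dimension $k$.
The polynomials $\sum_{i=0}^{k-R-1}c_ix^{q^i}$ with $c_i\in\F_{q^n}$ form a space of
dimension $n(k-R)$. A non-zero one has at most $q^{k-R-1}$ roots, so it induces on
$X$ a linear map of rank at least $R+1$. Hence this space embeds in
$\Mat(k\times n)/\mA$, and $n(k-R)\le nk-\dim(\mA)$.
\end{proof}

For a Delsarte code $\mA$ and $j\in[m]$, let $W_j(\mA)\subseteq\F_q^k$ be the space
of $j$-th columns of those matrices of $\mA$ whose other columns are zero. It is
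isomorphic to the kernel of the map on $\mA$ that deletes the $j$-th column.

\begin{lemma}\label{columns}
Let $\mA\in\mA^D_q(k,m)$ have maximum rank $R$, with $0<R<m$. If
$\dim W_j(\mA)\ge R$ for all $j\in[m]$, then $\mA=\Mat(W)$ for some $W$.
\end{lemma}

\begin{proof}
Write $W_j:=W_j(\mA)$. By linearity, $\mA$ contains every matrix whose $j$-th column
lies in $W_j$ for all $j$. Let $i\ne l$ and $0\ne w_i\in W_i$. Take a set
$J\subseteq[m]\setminus\{l\}$ of size $R$ containing $i$. Since $\dim(W_j)\ge R$, we
can extend $w_i$, one vector at a time, to an independent family $(w_j)_{j\in J}$
with $w_j\in W_j$. A vector of $W_l$ outside the span of this family would give a
matrix of rank $R+1$ in $\mA$. So $W_l$ is contained in the span, and equals it
because $\dim(W_l)\ge R$. In particular $w_i\in W_l$.

Thus all the $W_j$ are equal to one space $W$ of dimension $R$. It follows that
$\Mat(W)\subseteq\mA$, and both spaces have dimension $mR$.
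\end{proof}

\begin{proposition}\label{rect}
Assume $k<m$. Every $\mA\in\mA^D_q(k,m)$ has the form $\Mat(W)$.
\end{proposition}

\begin{proof}
Let $R:=\maxrk(\mA)\le k<m$. We may assume $R>0$. Deleting the $j$-th column maps
$\mA$ onto a subspace of $\Mat(k\times(m-1))$ whose elements have rank at most $R$.
As $k\le m-1$, Proposition \ref{bound} applies to this subspace, and
$$\dim W_j(\mA)\ge mR-(m-1)R=R.$$
Now apply Lemma \ref{columns}.
\end{proof}

We can now prove the main result.

\begin{theorem}[cf.\ \cite{rav}, Theorem 28]\label{finer}
Assume $k<m$. Let $C\subseteq\F_{q^m}^k$ be a Gabidulin code of dimension $t\ge1$
over $\F_{q^m}$, and let $\mG$ be any basis of $\F_{q^m}$ over $\F_q$. Then
$m_r(C)=a_{rm-\varepsilon}(\mC_\mG(C))$ whenever $1\le r\le t$ and
$0\le\varepsilon\le m-1$.
\end{theorem}

\begin{proof}
By Lemma \ref{dict} and Proposition \ref{rect}, the Delsarte optimal anticodes are
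exactly the codes $\mA=\mC_\mG(V)$ with $V$ Frobenius-closed. For such a code,
$$\dim(\mA)/m=\dim_{\F_{q^m}}(V),\qquad
\dim(\mA\cap\mC_\mG(C))=m\cdot\dim_{\F_{q^m}}(V\cap C).$$
The last number is at least $rm-\varepsilon$ if and only if
$\dim_{\F_{q^m}}(V\cap C)\ge r$. So the two weights are minima of the same set of
integers.
\end{proof}

The statement in \cite{rav} also allows $k=m$. The next example shows that this case
has to be excluded, for every $q$.

\begin{example}\label{counter}
Let $k=m=6$, choose $\omega\in\F_{q^3}\setminus\F_q$, and set
$$C:=\{(x,\omega x,y,\omega y,z,\omega z) : x,y,z\in\F_{q^6}\}.$$
Since $\omega^q\ne\omega$, we have $C\cap\sigma(C)=0$. A Frobenius-closed space $V$
therefore contains the direct sum $(V\cap C)\oplus\sigma(V\cap C)$. This gives
$m_2(C)\ge4$.

The $\F_q$-space $\F_{q^3}^6\subseteq\F_{q^6}^6$ has dimension $18=6\cdot3$ and
maximum rank $3$, so its expansion is a Delsarte optimal anticode. It meets $C$ in
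the vectors with $x,y,z\in\F_{q^3}$, which form a space of dimension $9$.
Hence, for every basis $\mG$,
$$a_9(\mC_\mG(C))\le3<4\le m_2(C).$$
This contradicts (\ref{main}) with $r=2$ and $\varepsilon=3$.
\end{example}

\begin{remark}
For $k=m$ the spaces $\Mat(W)^T$ are optimal anticodes as well, and the one in
Example \ref{counter} is of this kind. The proof in \cite{rav} sets them aside by an
appeal to symmetry. Transposition does preserve Delsarte generalized weights, but
the transposed code need not be an expansion of $C$, and the rest of that proof
requires it to be one.
\end{remark}

\section{Frobenius-closed spaces and anticodes}\label{frob}

In this section we characterize optimal Gabidulin anticodes for all $k\le m$. We
need only Lemma \ref{dict} and the following fact, a linear version of the
range-compatibility step in \cite{dsp2}.

\begin{lemma}\label{rigid}
Let $H\subseteq E$ be $\F_q$-spaces with $\dim(H)\ge R\ge1$. Let $\varphi:E^R\to E$
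be a linear map such that $x_1,\dots,x_R,\varphi(x)$ are linearly dependent for all
$x=(x_1,\dots,x_R)\in E^R$. Then $\varphi(H^R)\subseteq H$.
\end{lemma}

\begin{proof}
If $x_1,\dots,x_R\in H$ are independent, then $\varphi(x)$ lies in their span, hence
in $H$. So it suffices to show that independent tuples span $H^R$. This is clear for
$R=1$. For $R\ge2$ and $0\ne h\in H$, choose an independent tuple $x\in H^R$ with
$x_2=h$. Then $x+(h,0,\dots,0)$ is also independent, so $(h,0,\dots,0)$ is in the
span. The same holds in the other positions.
\end{proof}

\begin{theorem}[\cite{rav}, Theorem 18]\label{closed}
A Gabidulin code $V\subseteq\F_{q^m}^k$ is Frobenius-closed if and only if it is an
optimal Gabidulin anticode.
\end{theorem}

\begin{proof}
If $V$ is Frobenius-closed, then $\mC_\mG(V)=\Mat(W)$ by Lemma \ref{dict}. So
$\maxrk(V)$ and $\dim_{\F_{q^m}}(V)$ both equal $\dim(W)$.

Conversely, let $\dim_{\F_{q^m}}(V)=\maxrk(V)=R$. We may assume $0<R<k$. Let
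$c_1,\dots,c_R$ be the entries of a non-pivot column of $\RRE(V)$. For every
$x\in\F_{q^m}^R$, the elements $x_1,\dots,x_R$ and $\varphi(x):=\sum_ic_ix_i$ are
$R+1$ entries of a vector of $V$, so they are dependent over $\F_q$. Let
$H\subseteq\F_{q^m}$ be an $\F_q$-subspace of dimension $m-1\ge R$.
Lemma \ref{rigid} gives $c_iH\subseteq H$. Thus $H$ is a vector space over the field
$\F_q[c_i]$, whose degree over $\F_q$ must divide both $m-1$ and $m$. Hence
$c_i\in\F_q$ for all $i$, and $V$ is Frobenius-closed by Lemma \ref{dict}.
\end{proof}

\section{Generalized weights of square matrices}\label{square}

In this section we find the correct form of (\ref{main}) for $k=m$. We first deduce
the known classification of square optimal anticodes from the rectangular one. The
argument with minors is the extraction lemma of \cite{dsp2}, and the division into
cases also follows that paper.

\begin{proposition}[see \cite{fla} and \cite{mes}]\label{sq}
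Every $\mA\in\mA^D_q(m,m)$ has the form $\Mat(W)$ or $\Mat(W)^T$.
\end{proposition}

\begin{proof}
Let $R:=\maxrk(\mA)$. We may assume $0<R<m$. There are two cases.
\begin{enumerate}
\item Assume $W_j(\mA)\ne0$ for all $j$. By Lemma \ref{columns}, it suffices to show
$\dim W_j(\mA)\ge R$ for each $j$. After row operations and a permutation of the
columns, we may assume that $j=1$ and that $\mA$ contains the matrix unit $E_{11}$.
For $M\in\mA$, let $M'$ be $M$ without its first row and column. Every $R\times R$
minor of $M'$ is the difference of an $(R+1)\times(R+1)$ minor of $M+E_{11}$ and the
corresponding minor of $M$, so it is zero. By Proposition \ref{bound}, the matrices
$M'$ form a space of dimension at most $(m-1)(R-1)$. Deleting only the first column
keeps $m-1$ more entries, and so leaves a space of dimension at most $(m-1)R$.
Hence $\dim W_1(\mA)\ge R$.

\item Assume $W_j(\mA)=0$ for some $j$. Deleting column $j$ is injective on $\mA$.
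The image has dimension $mR$, so its transpose is in $\mA^D_q(m-1,m)$ by
Proposition \ref{bound}. By Proposition \ref{rect}, the image consists of all
matrices with rows in some $R$-dimensional subspace of $\F_q^{m-1}$. This subspace
projects bijectively onto some $R$ coordinates. The corresponding columns
$x_1,\dots,x_R\in\F_q^m$ of a matrix of $\mA$ can thus be chosen freely, and every
other column is a linear function of them.

Take $x_1=\dots=x_R=e_i$, the $i$-th standard basis vector. By Lemma \ref{rigid},
every other column lies in each hyperplane containing $e_i$, and so is a multiple of
$e_i$. We obtain a non-zero matrix of $\mA$ supported on row $i$. Hence
$W_i(\mA^T)\ne0$ for all $i$, and the first case applies to $\mA^T$. \qedhere
\end{enumerate}
\end{proof}

For a Gabidulin code $C\subseteq\F_{q^m}^m$ and $1\le s\le\dim(C)$, set
$$u_s(C):=\min\{\dim(U) : U\subseteq\F_{q^m}\text{ is an $\F_q$-subspace},\
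\dim(C\cap U^m)\ge s\}.$$

\begin{corollary}\label{corrected}
Assume $k=m$, and let $C$, $\mG$, $r$, $\varepsilon$ be otherwise as in
Theorem \ref{finer}. Then
$$a_{rm-\varepsilon}(\mC_\mG(C))=\min\{m_r(C),\,u_{rm-\varepsilon}(C)\}.$$
\end{corollary}

\begin{proof}
As in the proof of Theorem \ref{finer}, minimizing over the anticodes $\Mat(W)$
gives $m_r(C)$. The anticodes $\Mat(W)^T$ are the expansions of the spaces $U^m$, so
minimizing over them gives $u_{rm-\varepsilon}(C)$. By Proposition \ref{sq} there
are no others.
\end{proof}

The second term of the minimum is needed even for $\varepsilon=0$.

\begin{example}
Let $k=m=12$, and let $g\in\F_{q^6}^4$ have rank $4$. The vectors
$g,\sigma(g),\sigma^2(g),\sigma^3(g)$ are a basis of $\F_{q^{12}}^4$, since a
relation among them would give a non-zero polynomial of degree at most $q^3$ with
$q^4$ roots. Let $B$ be the $\F_{q^{12}}$-span of $g$ and $\sigma(g)$, and put
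$C:=B\times B\times B$. The code $C$ has a basis of six vectors with entries in
$\F_{q^6}$. Taking $U=\F_{q^6}$ gives $a_{36}(\mC_\mG(C))\le u_{36}(C)\le6$.

We claim that $m_3(C)\ge7$. We have $\F_{q^{12}}^{12}=C\oplus\sigma^2(C)$, and the
basis above shows that both projections map $\sigma(C)$ into itself. Suppose that
$V$ is Frobenius-closed of dimension at most $6$ and that $D:=V\cap C$ has dimension
at least $3$, both over $\F_{q^{12}}$. Then $V=D\oplus\sigma^2(D)$, and $D$ has
dimension exactly $3$. So the projections preserve $V$, and hence also
$V\cap\sigma(C)=\sigma(D)$. It follows that
$$\sigma(D)=\bigl(D\cap\sigma(D)\bigr)\oplus\bigl(\sigma(D)\cap\sigma^2(D)\bigr).$$
The second summand is the image of the first under $\sigma$. Thus $D$ has even
dimension over $\F_{q^{12}}$, a contradiction.
\end{example}

\section{Duality}\label{dual}

In this section we derive the duality theorem for all $k\le m$. The \textbf{dual}
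$\mC^\perp$ of a Delsarte code $\mC$ is its orthogonal space for the non-degenerate
form $\Tr(MN^T)=\sum_{i,j}M_{ij}N_{ij}$. For $p\in\Z$ we set
$$S_p(\mC):=\{a_s(\mC) : 1\le s\le\dim(\mC),\ s\equiv p \bmod m\},\qquad
\overline S_p(\mC):=\{k+1-a : a\in S_p(\mC)\}.$$
Both are subsets of $[k]$.

\begin{theorem}[\cite{rav}, Corollary 38]
Let $\mC\subseteq\Mat(k\times m)$ be a Delsarte code of dimension $t$, with
$0<t<km$. Then $S_p(\mC^\perp)=[k]\setminus\overline S_{p+t}(\mC)$ for every
$p\in\Z$. Moreover, the weights $a_s(\mC^\perp)$ are determined by the weights
$a_s(\mC)$.
\end{theorem}

\begin{proof}
For $0\le j\le k$, let $h(j)$ be the maximum of $\dim(\mA\cap\mC)$ over the
Delsarte optimal anticodes $\mA$ of maximum rank $j$. Define $h^\perp(j)$ in the
same way for $\mC^\perp$. By Propositions \ref{rect} and \ref{sq}, for $j<k$ each
such anticode is contained in one of maximum rank $j+1$. So $h$ is non-decreasing
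from $0$ to $t$, and
\begin{equation}\label{jump}
a_s(\mC)=j\iff h(j-1)<s\le h(j).
\end{equation}
The corresponding statements hold for $\mC^\perp$ and $h^\perp$.

We have $\Mat(W)^\perp=\Mat(W^\perp)$, and duality commutes with transposition.
By the same propositions, $\mA\mapsto\mA^\perp$ exchanges the optimal anticodes of
maximum rank $j$ with those of maximum rank $k-j$. For $\mA$ of maximum rank $j$,
$$\dim(\mA\cap\mC^\perp)=km-\dim(\mA^\perp+\mC)=\dim(\mA^\perp\cap\mC)+jm-t.$$
Taking maxima, we get
\begin{equation}\label{profile}
h^\perp(j)=h(k-j)+jm-t.
\end{equation}
By (\ref{jump}) and (\ref{profile}), the weights of $\mC$ determine $h$, then
$h^\perp$, and then the weights of $\mC^\perp$.

Now fix $j\in[k]$. By (\ref{jump}), $j\in S_p(\mC^\perp)$ if and only if the
interval $(h^\perp(j-1),h^\perp(j)]$ contains an integer congruent to $p$ modulo
$m$. Likewise, $j\in\overline S_{p+t}(\mC)$ if and only if $(h(k-j),h(k-j+1)]$
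contains an integer congruent to $p+t$. Translating by $jm-t$ and using
(\ref{profile}), the latter condition says that $(h^\perp(j),h^\perp(j-1)+m]$
contains an integer congruent to $p$. The first and the last of these intervals
partition a set of $m$ consecutive integers. So exactly one of the two conditions
holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{del} P.~Delsarte, \emph{Bilinear forms over a finite field, with
applications to coding theory}. J. Combin. Theory Ser. A 25 (1978), 226--241.

\bibitem{fla} H.~Flanders, \emph{On spaces of linear transformations with bounded
rank}. J. London Math. Soc. 37 (1962), 10--16.

\bibitem{for} G.~D.~Forney, \emph{Dimension/length profiles and trellis complexity
of linear block codes}. IEEE Trans. Inform. Theory 40 (1994), 1741--1752.

\bibitem{gab} E.~M.~Gabidulin, \emph{Theory of codes with maximum rank distance}.
Probl. Inf. Transm. 21 (1985), 1--12.

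\bibitem{gj} S.~R.~Ghorpade, T.~Johnsen, \emph{A polymatroid approach to
generalized weights of rank metric codes}. arXiv:1904.01913.

\bibitem{gkr} A.~Gruica, A.~B.~K{\i}l{\i}\c{c}, A.~Ravagnani, \emph{Rank-metric
codes and their parameters}. arXiv:2312.06282.

\bibitem{jp} R.~Jurrius, R.~Pellikaan, \emph{On defining generalized rank weights}.
arXiv:1506.02865.

\bibitem{kmu} J.~Kurihara, R.~Matsumoto, T.~Uyematsu, \emph{Relative generalized
rank weight of linear codes and its applications to network coding}.
IEEE Trans. Inform. Theory 61 (2015), 3912--3936.

\bibitem{mpm} U.~Mart\'inez-Pe\~nas, R.~Matsumoto, \emph{Unifying notions of
generalized weights for universal security on wire-tap networks}. arXiv:1607.01263.

\bibitem{mes} R.~Meshulam, \emph{On the maximal rank in a subspace of matrices}.
Quart. J. Math. Oxford 36 (1985), 225--229.

\bibitem{rav} A.~Ravagnani, \emph{Generalized weights: an anticode approach}.
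J. Pure Appl. Algebra 220 (2016), 1946--1962. arXiv:1410.7207.

\bibitem{rav2} A.~Ravagnani, \emph{Rank-metric codes and their duality theory}.
Des. Codes Cryptogr. 80 (2016), 197--216. arXiv:1410.1333.

\bibitem{dsp1} C.~de Seguins Pazzis, \emph{The classification of large spaces of
matrices with bounded rank}. arXiv:1004.0298.

\bibitem{dsp2} C.~de Seguins Pazzis, \emph{The Flanders theorem over division
rings}. arXiv:1504.01986.

\bibitem{wei} V.~K.~Wei, \emph{Generalized Hamming weights for linear codes}.
IEEE Trans. Inform. Theory 37 (1991), 1412--1418.

\bibitem{wig} Y.~Wigderson, \emph{Duality for matrix space questions}.
arXiv:2609.29177.

\bibitem{xkh} Y.~Xu, H.~Kan, G.~Han, \emph{A Galois connection approach to Wei-type
duality theorems}. arXiv:2011.13599.

\end{thebibliography}

\end{document}
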